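\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Binary geometries and homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary geometry is an affine variety defined by one trinomial equation for each vertex of a flag complex. It is not known whether that complex must be a sphere. We give a partial answer, valid in all dimensions, for smooth binary geometries with symmetrizable exponents. An explicit determinant trivializes the square of the log canonical bundle. If this trivialization has a square root, as it does when the variety is simply connected, then the nonnegative part and all its faces are contractible, and the complex is a homology sphere.
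\end{abstract}

\section{Introduction.}

Let $\Delta$ be a flag simplicial complex of dimension $d-1$ with vertex set $[n]$. Two distinct vertices are \emph{incompatible} if they do not span an edge. Fix a matrix $A=(a_{ij})$ of nonnegative integers in which $a_{ij}>0$ exactly when $i$ and $j$ are incompatible. Its \emph{$u$-equations} are
\begin{equation}\label{eq:u}
R_i\,:=\,u_i+m_i-1\,=\,0,\qquad\text{where}\quad m_i\,=\,u_1^{a_{i1}}u_2^{a_{i2}}\cdots u_n^{a_{in}},\quad i\in[n].
\end{equation}
They define a subscheme $U$ of $\CC^n$. For $S\subseteq[n]$, the \emph{stratum} $U_S$ is the subscheme of $U$ given by $u_i=0$ for $i\in S$. If $u_i=0$, then $u_j=1$ for all $j$ incompatible with $i$, so $U_S$ is empty unless $S\in\Delta$. One calls $U$ a \emph{binary geometry} if $U_S$ is irreducible of dimension $d-|S|$ for every face $S$, including the empty face. The \emph{nonnegative part} of $U$ and its faces are
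\[
P\,=\,U\cap[0,1]^n\qquad\text{and}\qquad P_S\,=\,U_S\cap[0,1]^n .
\]

The definition is algebraic, and it prescribes no topology for $P$ or $\Delta$. Yet in the standard examples $P$ is a curved copy of a simple polytope, and $\Delta$ is the dual sphere. This article concerns the problem of whether the equations force $\Delta$ to be a sphere.

We make two standing assumptions. The first is that $U$ is \emph{smooth}, by which we mean that all the schemes $U_S$ are smooth. Then $\partial U=U_{\{1\}}+\cdots+U_{\{n\}}$ is a simple normal crossing divisor. The second is that $U$ is \emph{symmetrizable}: there are real weights $w_i>0$ with $w_ia_{ij}=w_ja_{ji}$.

Let $J=(\partial R_i/\partial u_j)$ be the Jacobian matrix of \eqref{eq:u}. For a subset $I$ of $[n]$ of size $d$, we write $J^I$ for the matrix obtained by deleting the rows and columns in $I$, and we put $\dlog u_I=\bigwedge_{i\in I}du_i/u_i$. If $\det J^I$ is not identically zero on $U$, we set
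\begin{equation}\label{eq:q}
q\,=\,\frac{\prod_{i\in I}w_i}{\det J^I\cdot\prod_{i\in I}m_i\cdot\prod_{j\notin I}u_j}\;(\dlog u_I)^{\otimes2}.
\end{equation}
This expression behaves like the square of a canonical form.

\begin{theorem}\label{thm:one}
Let $U$ be a smooth symmetrizable binary geometry. Then $q$ is independent of $I$, and it is a regular nowhere vanishing section of $K_U(\partial U)^{\otimes2}$. Its residue along each stratum is a positive multiple of the corresponding section for that stratum. If $H_1(U;\ZZ/2)=0$, then $q=\Omega^{\otimes2}$ for a global section $\Omega$ of $K_U(\partial U)$.
\end{theorem}

Here homology refers to the complex points of $U$ in the classical topology. We say that $U$ is \emph{split} if $q$ has a square root $\Omega$. Equivalently, the denominator in \eqref{eq:q} is a square in the function field of $U$.

\begin{example}\label{ex:pent}
Let $\Delta$ be the pentagon, with equations $u_i+u_{i+2}u_{i+3}=1$ for $i\in\ZZ/5$. Take all $w_i=1$ and $I=\{1,2\}$. Then
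\[
\det J^I\,=\,\det\begin{pmatrix}1&0&u_1\\0&1&0\\u_2&0&1\end{pmatrix}\,=\,1-u_1u_2\,=\,u_4 .
\]
Since $m_1m_2=u_3u_4^2u_5$, the denominator in \eqref{eq:q} equals $(m_1m_2)^2$. Hence $U$ is split, with
\[
\Omega\,=\,\frac{du_1\wedge du_2}{u_1(1-u_1)\,u_2(1-u_2)} .
\]
\end{example}

The square root controls the topology of the nonnegative part. This is our main result.

\begin{theorem}\label{thm:two}
Let $U$ be a smooth symmetrizable binary geometry that is split, for instance because it is simply connected. For every $S\in\Delta$, the face $P_S$ is a contractible compact manifold with corners of dimension $d-|S|$, and the link of $S$ has the integral homology of the sphere of dimension $d-|S|-1$. Thus $\Delta$ is a homology sphere.
\end{theorem}

In particular, $\Delta$ is Cohen--Macaulay over every field and satisfies the Dehn--Sommerville relations. Theorem~\ref{thm:two} does not settle the sphere problem in full. It leaves open the singular, the non-symmetrizable and the non-split cases, and for $d\geq4$ it does not show that $\Delta$ is simply connected.

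Binary geometries were introduced by Arkani-Hamed, He, Lam and Thomas \cite{AHLT} in connection with string amplitudes. The prototype is Brown's partial compactification of the moduli space $\mathcal{M}_{0,n}$ by dihedral coordinates \cite{Bro}, and Example~\ref{ex:pent} is the case of five points. Further families arise from cluster algebras of finite type \cite{AHL}, generalized permutohedra \cite{HLRZ} and pellytopes \cite{BTT}. In these constructions a polytope is given at the outset. The general definition is due to Lam \cite{Lam}, who classified the case $d=1$ and proved that $\Delta$ is always a pseudomanifold. His theorem is the closest earlier result that we know.

Our proofs rest on the fact that, in logarithmic coordinates, the equations \eqref{eq:u} describe the critical points of a sum of a quadratic form and dilogarithms. Such potentials are familiar from Nahm's equations \cite{Zag}, and determinants like the one in \eqref{eq:q} occur as one-loop invariants of gluing equations \cite{DG}. That the squared canonical bundle of a smooth critical locus is trivial is a general principle; see Joyce \cite{Joy}. We show that a square root forces all Morse indices in the cube to be even. A form of the lacunary principle of Morse theory then forces them to be zero.

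\section{Canonical Forms and Parity}

We start with the strata. For $S\in\Delta$, let $N$ be the set of vertices incompatible with some element of $S$, and let $L=[n]\setminus(S\cup N)$. Since $\Delta$ is flag, the link of $S$ is the induced subcomplex on $L$. Modulo the variables $u_s$ with $s\in S$, the equations indexed by $N$ say that $u_j=1$ for $j\in N$. The equations indexed by $S$ then hold identically, and those indexed by $L$ become the $u$-equations of the principal submatrix $A_L$. If $S$ is a maximal face, then $L=\emptyset$ and $U_S$ is a single point, so $|S|=d$. We call such a point a \emph{corner} of $P$. It follows that every $U_S$ is a smooth symmetrizable binary geometry for the link of $S$. We write $J_L$ for its Jacobian matrix.

\begin{lemma}\label{lem:block}
At every point of $U_S$, with rows and columns ordered as $S,N,L$, we have
\[
J\,=\,\begin{pmatrix}\Id&B&0\\ C&\Id&0\\ 0&*&J_L\end{pmatrix}.
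\]
The block $J_0$ indexed by $S\cup N$ has all its eigenvalues in $\{0,1,2\}$, and the eigenvalue $0$ has algebraic multiplicity $|S|$.
\end{lemma}

\begin{proof}
For $i\in S$, the monomial $m_i$ involves only variables in $N$. For $i\in N$, it is divisible by a variable in $S$. For $i\in L$, it involves no variable in $S$. This gives the block form.

By smoothness, $J$ has corank $d$ and $J_L$ has corank $d-|S|$. Hence $J_0$ has corank at least $|S|$. Its corank is that of the Schur complement $\Id-BC$, which has size $|S|$. Therefore $BC=\Id$ and the corank equals $|S|$. Now $M=J_0-\Id$ satisfies $M^3=M$, so it is diagonalizable with eigenvalues in $\{-1,0,1\}$.
\end{proof}

On the open set $U^\circ=U\cap(\CC^*)^n$ the Jacobian factors as
\begin{equation}\label{eq:factor}
J\,=\,\diag(m_i/w_i)\cdot H\cdot\diag(1/u_i),\qquad\text{where}\quad H\,=\,\diag(w_i)\bigl(A+\diag(u_i/m_i)\bigr).
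\end{equation}
The matrix $H$ is symmetric of rank $n-d$. Its kernel is the tangent space of $U$, written in the frame $u_i\,\partial/\partial u_i$.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Fix a point of $U^\circ$. The matrix $H$ induces a nondegenerate symmetric bilinear form on $E=\CC^n/\ker H$, and hence on the line $\det E$. The submatrix $H^I$ is the Gram matrix of the images in $E$ of the unit vectors $e_j$ with $j\notin I$. Thus $\det H^I\neq0$ if and only if these images are a basis, which means that the $u_i$ with $i\in I$ are local coordinates on $U$. In particular, such a set $I$ exists.

Choose a basis $\xi_1,\ldots,\xi_d$ of $\ker H$, and let $p_I$ be the value of $\dlog u_I$ on it. Define $\epsilon\in\det E$ by $\xi_1\wedge\cdots\wedge\xi_d\wedge\epsilon=e_1\wedge\cdots\wedge e_n$. Then $\bigwedge_{j\notin I}e_j=\pm p_I\,\epsilon$ in $\det E$, so $\det H^I=p_I^2\langle\epsilon,\epsilon\rangle$. By \eqref{eq:factor}, we can rewrite \eqref{eq:q} as
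\begin{equation}\label{eq:qH}
q\,=\,\prod_{i=1}^n\frac{w_i}{m_i}\cdot\frac{(\dlog u_I)^{\otimes2}}{\det H^I}.
\end{equation}
Its value on our basis is $\langle\epsilon,\epsilon\rangle^{-1}\prod_i w_i/m_i$. This is nonzero and independent of $I$.

Next take an arbitrary point $u\in U$, and let $S$ be the set of its vanishing coordinates. Then $u_l$ and $m_l$ are nonzero for $l\in L$. Applying the first paragraph to $U_S$, we find $I'\subseteq L$ of size $d-|S|$ with $\det J_L^{I'}\neq0$ at $u$. Put $I=S\cup I'$. The $u_i$ with $i\in I$ are local coordinates on $U$ at $u$, so $\dlog u_I$ generates $K_U(\partial U)$ there. On $U_S$ we have $m_s=1$ for $s\in S$ and $u_j=1$ for $j\in N$, and Lemma~\ref{lem:block} gives $\det J^I=\det J_L^{I'}$. Hence the denominator in \eqref{eq:q} restricts to the denominator for $U_S$ and $I'$, which is nonzero at $u$. So $q$ is regular and nonzero at $u$, and its residue is $\prod_{s\in S}w_s$ times the section for $U_S$.

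The square roots of $q$ in the fibers of $K_U(\partial U)$ therefore form an unramified double cover of $U$. If $H_1(U;\ZZ/2)=0$, then this cover is trivial, and either sheet is a section $\Omega$.
\end{proof}

We now pass to real points. Let $P^\circ=P\cap(0,1)^n$. For $u\in P$, the \emph{index} $\iota(u)$ is the number of negative eigenvalues of $J(u)$, counted with multiplicity.

\begin{lemma}\label{lem:index}
The set $P$ is a compact $d$-manifold with corners, with interior $P^\circ$ and boundary $\partial P=\bigcup_i P_{\{i\}}$. At each $u\in P$, all eigenvalues of $J$ are real, and $0$ has algebraic and geometric multiplicity $d$. The index is locally constant on $P$, and it vanishes at the corners. On $P_S$ it agrees with the index computed in $U_S$. On $P^\circ$ it is the number of negative eigenvalues of $H$.
\end{lemma}

\begin{proof}
Let $u\in P$, and let $S$ be the set of its vanishing coordinates. The real points of $U$ form a $d$-manifold near $u$, and the $u_s$ with $s\in S$ are part of a coordinate system. Every nonnegative solution of \eqref{eq:u} lies in $[0,1]^n$, and every positive solution lies in $(0,1)^n$. So $P$ is given near $u$ by $u_s\geq0$ for $s\in S$, which proves the first assertion.

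For $u\in P^\circ$, equation \eqref{eq:factor} shows that $J$ is similar to the real symmetric matrix $THT$, where $T=\diag\bigl(\sqrt{m_i/(w_iu_i)}\bigr)$. This matrix has the inertia of $H$. For general $u$, we apply this observation to $J_L$ and use Lemma~\ref{lem:block}. We find that the spectrum of $J$ is real and that $0$ has algebraic multiplicity $|S|+(d-|S|)=d$, which is also the corank. Since this multiplicity is constant, continuity of the spectrum makes $\iota$ locally constant. The remaining assertions hold because $J_0$ has no negative eigenvalue.
\end{proof}

\begin{example}
In Example~\ref{ex:pent}, consider the point with all coordinates equal to $g=(\sqrt5-1)/2$. There $J=\Id+gA$, and $A$ is the adjacency matrix of a $5$-cycle. The eigenvalues of $J$ are $0,\,0,\,1+g^2,\,1+g^2,\,\sqrt5$, so the index is zero.
\end{example}

Lemma~\ref{lem:index} shows that the index vanishes on each component of $P$ that contains a corner. The difficulty is that $P$ might have other components. We reach these through the complex points of $U$.

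\begin{proposition}\label{prop:even}
If $U$ is split, then the index is even at every point of $P$.
\end{proposition}

\begin{proof}
The section $q$ is defined over $\RR$, so the complex conjugate of $\Omega$ is another square root of $q$. As $U$ is irreducible, that conjugate is $\Omega$ or $-\Omega$. At the corner $U_S$ of a maximal face $S$, the value of $q$ is $\prod_{s\in S}w_s\cdot(\dlog u_S)^{\otimes2}$. The value of $\Omega$ there is thus real and nonzero. Hence $\Omega$ is defined over $\RR$.

It follows that $q$ is positive on every real tangent basis at a point $u\in P^\circ$. By \eqref{eq:qH}, each nonzero minor $\det H^I$ is positive at $u$. Such a minor is a Gram determinant for the real form induced by $H$ on $\RR^n/\ker H$, so its sign is $(-1)^{\iota(u)}$. Thus $\iota$ is even on $P^\circ$. Since $P^\circ$ is dense and $\iota$ is locally constant, it is even on $P$.
\end{proof}

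\section{Contracting the Cube}

To prove Theorem~\ref{thm:two}, we shrink $[0,1]^n$ onto $P$ along the differential equation
\begin{equation}\label{eq:flow}
\dot u_i\,=\,-R_i(u)\,=\,1-u_i-m_i .
\end{equation}
On the cube we have $\dot u_i\geq0$ when $u_i=0$, and $\dot u_i\leq0$ when $u_i=1$. So the flow $\phi_t$ maps the cube injectively into itself for $t\geq0$. Its set of equilibria in the cube is $P$. On the open cube we define
\[
F(u)\,=\,\frac12\sum_{i,j}w_ia_{ij}\log u_i\log u_j\,+\,\sum_i w_i\,\mathrm{Li}_2(u_i),\qquad\text{where}\quad\mathrm{Li}_2(z)=\sum_{k\geq1}\frac{z^k}{k^2}.
\]
This is a nonnegative Lyapunov function of the type used by Cohen and Grossberg \cite{CG}. Indeed, symmetrizability gives $u_i\,\partial F/\partial u_i=w_i\bigl(\log m_i-\log(1-u_i)\bigr)$. Along a trajectory in $(0,1)^n$ we obtain
\begin{equation}\label{eq:decay}
\frac{dF}{dt}\,=\,-\sum_i\frac{w_i}{u_i}\bigl(m_i-(1-u_i)\bigr)\bigl(\log m_i-\log(1-u_i)\bigr)\,\leq\,-w_{\min}\|R\|^2,
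\end{equation}
because $(a-b)(\log a-\log b)\geq(a-b)^2$ for $a,b\in(0,1]$. The function $F$ is unbounded near the boundary of the cube, so the boundary needs separate treatment.

\begin{lemma}\label{lem:traj}
Let $u(t)$, for $t\geq0$, be a trajectory in $[0,1]^n$, and let $S$ be the set of coordinates that vanish identically on it. Then $S\in\Delta$, and all limit points of $u(t)$ as $t\to\infty$ lie in $P_S$. If $S=\emptyset$, then $u(t)\in(0,1)^n$ for all $t>0$.
\end{lemma}

\begin{proof}
Variation of constants gives
\begin{align*}
u_i(t)&=e^{-t}u_i(0)+\int_0^te^{s-t}\bigl(1-m_i(u(s))\bigr)\,ds,\\
1-u_i(t)&=e^{-t}(1-u_i(0))+\int_0^te^{s-t}\,m_i(u(s))\,ds .
\end{align*}
All terms are nonnegative, and the trajectory is real analytic. If $u_i(t)=0$ for one $t>0$, then $u_i\equiv0$ and $m_i\equiv1$, so $u_j\equiv1$ for all $j$ incompatible with $i$. If $u_i(t)=1$ for one $t>0$, then $m_i\equiv0$, so $u_j\equiv0$ for some $j$ incompatible with $i$. Therefore $S$ is a face, the coordinates in $N$ are identically $1$, and the coordinates in $L$ lie in $(0,1)$ for $t>0$.

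The coordinates in $L$ satisfy \eqref{eq:flow} for the matrix $A_L$, and $R_i\equiv0$ for $i\notin L$. Applying \eqref{eq:decay} to $A_L$, we get $\int_1^\infty\|R(u(t))\|^2dt<\infty$. The integrand has bounded derivative, so it tends to zero.
\end{proof}

We need two standard facts about a smooth vector field on $\RR^n$ whose equilibria form a $d$-dimensional manifold near the points under consideration.

\begin{itemize}
\item[(a)] Suppose that the linearization at an equilibrium $p$ has $n-d$ eigenvalues with negative real part. Then $p$ is stable: for every neighborhood $V$ of $p$, all trajectories that start sufficiently near $p$ remain in $V$. See \cite[Theorem 2.1]{PSZ}.
\item[(b)] Let $Z$ be a closed connected $d$-manifold of equilibria. Suppose that along $Z$ the linearization has $k$ eigenvalues with positive real part and $n-d-k$ with negative real part. Then every neighborhood of $Z$ contains a connected embedded $(d+k)$-manifold $W^{\rm loc}\supseteq Z$ whose backward trajectories remain in $W^{\rm loc}$ and tend to $Z$. Moreover, $W^{\rm loc}$ contains every point whose backward trajectory stays sufficiently near $Z$. See \cite[Theorem 4.1]{HPS}.
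\end{itemize}

The linearization of \eqref{eq:flow} is $-J$. By Lemma~\ref{lem:index}, fact (a) applies to the points of $P$ of index zero. Fact (b), with $k=\iota$, applies to the components of $P$ that lie in $P^\circ$.

\begin{proposition}\label{prop:contract}
If the index is even at every point of $P$, then it is zero at every point of $P$, and $P$ is contractible.
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=0$ the set $P$ is a point. Let $d>0$, and let $Q$ be the union of the components of $P$ of index zero. By Lemma~\ref{lem:index}, the hypothesis passes to the strata $U_{\{i\}}$, so induction gives $\partial P\subseteq Q$. The remaining components $Z_1,\ldots,Z_r$ of $P$ are therefore closed $d$-manifolds in the open cube. Their indices $\iota_1,\ldots,\iota_r$ are even and at least $2$. Each $Z_j$ consists of critical points of $F$, so $F$ has a constant value $c_j$ on it. We number the components so that $c_1\leq\cdots\leq c_r$.

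Consider the compact set
\[
\cA\,=\,\bigcap_{t\geq0}\phi_t\bigl([0,1]^n\bigr).
\]
It contains $P$, and the flow on $\cA$ is defined for all $t\in\RR$. Since $\cA$ is a nested intersection of sets homeomorphic to the cube, it has the \v{C}ech cohomology of a point. We proceed in three steps.

\smallskip
(1) \emph{We have $\cA=Q\sqcup W_1\sqcup\cdots\sqcup W_r$, where $W_j\subseteq(0,1)^n$ is the set of points of $\cA$ whose backward trajectory tends to $Z_j$.}

Let $y\in\cA$, and let $\Lambda$ be the set of limit points of $\phi_t(y)$ as $t\to-\infty$. This set is nonempty, compact, connected and invariant. Suppose that it contains a point $p\in Q$. By (a), the entire trajectory of $y$ lies in every neighborhood of $p$, so $y=p$.

Now suppose that $\Lambda\cap Q=\emptyset$. We claim that $\Lambda$ lies in the open cube. Otherwise, apply Lemma~\ref{lem:traj} to the trajectory starting at $\phi_{-1}(z)$, where $z\in\Lambda$ is a boundary point of the cube. Its set $S$ is nonempty, so its forward limit points lie in $\partial P\subseteq Q$. They also lie in $\Lambda$, which is a contradiction.

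Thus the backward trajectory of $y$ eventually stays in a compact subset of the open cube, and by Lemma~\ref{lem:traj} the whole trajectory lies in the open cube. Since $F$ is bounded on the backward trajectory, \eqref{eq:decay} gives $\int_{-\infty}^0\|R\|^2dt<\infty$. Hence $R\to0$ as $t\to-\infty$, and $\Lambda\subseteq P\setminus Q$. Being connected, $\Lambda$ lies in one $Z_j$.

\smallskip
(2) \emph{Each $W_j$ is a connected manifold of dimension $d+\iota_j$ in the subspace topology, and each set $\cA_j=Q\cup W_1\cup\cdots\cup W_j$ is closed.}

Take $W_j^{\rm loc}$ inside the open cube as in (b). Then $W_j$ is the increasing union of the connected sets $\phi_t(W_j^{\rm loc})$. Choose $\eta>0$ so small that the closed $2\eta$-neighborhoods $V_j$ of the $Z_j$ are disjoint, lie in the open cube, and meet $P$ only in $Z_j$. We also require that all backward trajectories staying in $V_j$ belong to $W_j^{\rm loc}$.

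On the shell of points at distance between $\eta$ and $2\eta$ from $Z_j$, we have $\|R\|\geq\kappa$ for some $\kappa>0$. There \eqref{eq:decay} gives $dF/dt\leq-w_{\min}\kappa\|\dot u\|$. A trajectory that crosses the shell thus lowers $F$ by at least $\delta=w_{\min}\kappa\eta$. Consequently,
\begin{equation}\label{eq:top}
W_j\cap\{F>c_j-\delta\}\,=\,W_j^{\rm loc}\cap\{F>c_j-\delta\}\,\subseteq\,V_j .
\end{equation}
This set is open in $W_j$ and is a manifold of dimension $d+\iota_j$. Its images under the flow cover $W_j$, which proves the first claim.

For the second claim, suppose that points $y_\nu\in W_j$ converge to $y\in W_l$. Since $F\leq c_j$ on $W_j$, we have $F(\phi_{-t}(y))\leq c_j$ for all $t$, and hence $c_l\leq c_j$. If $c_l=c_j$, then for each large $t$ the points $\phi_{-t}(y_\nu)$ eventually lie in the set \eqref{eq:top}. So $\phi_{-t}(y)\in V_j$ for all large $t$, and $l=j$. In either case $l\leq j$, as required.

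\smallskip
(3) \emph{We have $r=0$.}

We use \v{C}ech cohomology with coefficients in $\ZZ/2$, and we put $\cA_0=Q$. The closed subset $\cA_{j-1}$ of $\cA_j$ has open complement $W_j$. This gives the exact sequence \cite[Chapter II]{Bre}
\[
H^{k-1}(\cA_{j-1})\to H^k_c(W_j)\to H^k(\cA_j)\to H^k(\cA_{j-1})\to H^{k+1}_c(W_j).
\]
The group $H_c^k(W_j)$ is $\ZZ/2$ for $k=d+\iota_j$ and vanishes for larger $k$. Also, $H^k(Q)=0$ for $k>d$.

Suppose that $r>0$. Let $e$ be the largest dimension of any $W_j$, and let $j$ be the first subscript at which it occurs. All indices are even, so $Q,W_1,\ldots,W_{j-1}$ have dimension at most $e-2$. The exact sequences give $H^{e-1}(\cA_{j-1})=0$. Hence $H^e_c(W_j)$ injects into $H^e(\cA_j)$, and the latter group is nonzero. For every $l>j$, the map $H^e(\cA_l)\to H^e(\cA_{l-1})$ is surjective, because $H_c^{e+1}(W_l)=0$. It follows that $H^e(\cA)\neq0$. This is impossible, since $e>0$ and $\cA$ has the cohomology of a point.

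\smallskip
We conclude that $P=Q=\cA$, so the index vanishes on $P$. The compact semialgebraic set $P$ is triangulable \cite[Chapter 9]{BCR}, and hence it is a retract of an open neighborhood in $\RR^n$. For large $t$, that neighborhood contains $\phi_t([0,1]^n)$, which in turn contains $P$. Thus $P$ is a retract of a space homeomorphic to the cube, and it is contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Proposition~\ref{prop:even}, the index is even on $P$. By Lemma~\ref{lem:index}, the same holds for each stratum $U_S$. Lemma~\ref{lem:index} and Proposition~\ref{prop:contract}, applied to $U_S$, show that $P_S$ is a contractible compact manifold with corners of dimension $d-|S|$.

The boundary $\partial P$ is covered by the sets $P_{\{i\}}$, and these are subcomplexes of a semialgebraic triangulation. Their intersection $P_S$ is contractible for $S\in\Delta$ and empty otherwise. By the nerve theorem \cite[Theorem 10.6]{Bjo}, the boundary $\partial P$ is homotopy equivalent to $\Delta$. Since $P$ is contractible, it is orientable, and Poincar\'e--Lefschetz duality yields
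\[
\widetilde H_{k-1}(\Delta;\ZZ)\,\cong\,H_k(P,\partial P;\ZZ)\,\cong\,H^{d-k}(P;\ZZ).
\]
This group is $\ZZ$ for $k=d$ and zero otherwise. The same argument for $U_S$ gives the homology of the link of $S$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:contract} does not assume that $U$ is split. It therefore restricts any smooth symmetrizable binary geometry whose complex is not a homology sphere. Such a geometry would have a nonnegative point of odd index, so $P$ would have a component containing no corner. Moreover, the square roots of $q$ would form a connected unramified double cover of $U$. We know of no example with either property.
\end{remark}

\end{document}
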